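\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbf R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Do}{\Omega}
\newcommand{\IT}{\int_0^T\!\!\int_{\Omega}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Almost global existence outside an obstacle in 2D]
{A short proof of almost global existence for cubic wave equations
outside a star-shaped obstacle in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35L70, 35L20}

\begin{document}

\begin{abstract}
Kubo proved that solutions of size $\ve$ to a cubic system of wave equations
outside a star-shaped obstacle in the plane exist up to time
$\exp(C\ve^{-2})$. We derive this theorem from two multiplier identities.
The proof uses neither the fundamental solution nor a theorem on local energy
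decay, and it covers nonlinearities containing second derivatives.
\end{abstract}

\maketitle

\noindent{\it Keywords}. Exterior problem, Lifespan, Multiplier method, Ghost weight

\section{Introduction and statement of main results}

Let ${\mathcal O}\subset\R^2$ be a non-empty compact obstacle with smooth
boundary, and let $\Do=\R^2\setminus{\mathcal O}$. We study the mixed problem
\begin{align}
\label{eq}
&\Box u=F(\pa u,\nabla_x\pa u), && (t,x)\in(0,\infty)\times\Do,\\
\label{bc}
&u(t,x)=0, && (t,x)\in(0,\infty)\times\pa\Do,\\
\label{id}
&u(0,x)=\ve\phi(x),\quad \pa_tu(0,x)=\ve\psi(x), && x\in\Do
\end{align}
for $u=(u_1,\dots,u_N)$, where $\Box=\pa_t^2-\Delta$,
$\pa=(\pa_0,\pa_1,\pa_2)=(\pa_t,\nabla_x)$ and $\ve>0$. The function $F$ is
smooth, and near the origin
\begin{equation}\label{cubic}
F(\pa u,\nabla_x\pa u)=O(|\pa u|^3+|\nabla_x\pa u|^3).
\end{equation}
It satisfies the energy symmetric condition: for each second derivative
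$\pa_l\pa_a$ $(l=1,2;\ a=0,1,2)$,
\begin{equation}\label{sym}
\frac{\pa F_i}{\pa(\pa_l\pa_au_j)}=\frac{\pa F_j}{\pa(\pa_l\pa_au_i)},
\qquad 1\le i,j\le N.
\end{equation}
The {\it compatibility condition} to infinite order means that all the
functions $\pa_t^ju(0,\cdot)$, computed formally from \eqref{eq} and
\eqref{id}, vanish on $\pa\Do$. We write $T_\ve$ for the lifespan of the
classical solution.

In three or more dimensions, small solutions of cubic equations outside a
non-trapping obstacle are global (Shibata and Tsutsumi \cite{ST86}). In two
dimensions the cubic power is critical, and Kubo \cite[Theorem 1.1]{Kubo}
obtained the following bound, whose order in $\ve$ is optimal in general.

\begin{theorem}\label{main}
Suppose that ${\mathcal O}$ is star-shaped and that $F$ satisfies
\eqref{cubic} and \eqref{sym}. Let
$\phi,\psi\in C^\infty(\overline\Do;\R^N)$ have bounded support, and let the
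compatibility condition hold to infinite order. Then there are $\ve_0,C>0$ such
that $T_\ve\ge\exp(C\ve^{-2})$ whenever $0<\ve\le\ve_0$.
\end{theorem}

The proof in \cite{Kubo}, written out for semilinear $F$, joins the decay of
the local energy to weighted pointwise estimates for the Cauchy problem by a
cut-off method. It then improves the generalized energy estimate in four
rounds. Weighted pointwise estimates also underlie the Neumann analogue
\cite{KKL}, and the recent theorem of Hou and Yin \cite{HY}, which gives the same
lifespan for scalar quasilinear equations with quadratic null forms. In three
dimensions, Metcalfe and Sogge \cite{MS} proved almost global existence for
quadratic equations by energy methods alone, but their space-time estimate is
not available in the plane (see \cite{HM,LRX}).

The work closest to ours is that of Lai, Ren and Xu \cite{LRX}. For quadratic
equations in $\Do$ they obtained a lifespan of order
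$\ve^{-2}|\log\ve|^{-3}$, using Morawetz's scaling multiplier \cite{Mor} and,
away from the obstacle, Alinhac's ghost weight \cite{Ali}. Several ingredients
of our proof are already in their paper: the energy with weight $1+|t-|x||$,
the sum of squares in \eqref{PQ} below, the use of a single rotation, and the
trading of radial against angular regularity in a Sobolev inequality.

Our main step is to split the scaling multiplier. With $r=|x|$, and up to a
translation in time, it is the sum of
\[
r(\pa_t+\pa_r)+\tfrac12\qquad\text{and}\qquad(t-r)\pa_t .
\]
The space-time terms produced by these two parts cancel in the sum, so we use
the parts separately. The first is the case $p=1$ of the $r^p$ multiplier of
Dafermos and Rodnianski \cite{DR}. That method was adapted to planar Dirichlet
problems by Hepditch and Metcalfe \cite{HM}, and combined with a ghost weight in
three dimensions by Metcalfe and Rhoads \cite{MR}. Here its flux through outgoing
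cones is an exact square. The ghost weight therefore creates no error terms, even
at the boundary, and we get a space-time $L^2$ bound for the derivatives tangent
to the cones.

Given that bound, the second part is an ordinary weighted energy estimate.
Adding $e^{-r}$ to its weight controls the time integral of the local energy
without logarithmic loss, and this disposes of the boundary term of the rotation
in one step. The first multiplier is applied only to the flat operator $\Box$.
The derivative lost in this way is recovered by interpolation, thanks to the
product form of Lemma \ref{sob}.

We quote only the local existence theory, which is also taken as known in
\cite{Kubo}, and textbook facts about Sobolev spaces and the Laplacian on
bounded domains. Section 2 fixes the notation and Section 3 contains inequalities
at a fixed time. The two multiplier estimates are proved in Section 4, and the
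theorem in Section 5.

\section{Notation}

We put $B_s=\{|x|<s\}$ and $\Do_s=\Do\cap B_s$. After a translation and a
dilation, ${\mathcal O}\subset B_1$ and ${\mathcal O}$ is star-shaped with
respect to the origin. Thus the unit normal $\nu$ pointing out of $\Do$ satisfies
\begin{equation}\label{star}
x\cdot\nu\le0\quad\text{on }\pa\Do .
\end{equation}
Fix $R\ge2$ such that $\phi$ and $\psi$ vanish outside $B_R$, and set
\[
\omega=\frac xr,\qquad \sigma=1+|t+R-r|,\qquad \Lambda=\log(T+R+1).
\]
We write $v_t=\pa_tv$, $v_r=\omega\cdot\nabla_xv$, and
\[
Zv=x_1\pa_2v-x_2\pa_1v,\qquad Gv=\nabla_xv+\omega v_t ,
\]
so that
\begin{equation}\label{good}
|Gv|^2=|\pa v|^2+2v_t\cdot v_r=|v_t+v_r|^2+r^{-2}|Zv|^2 .
\end{equation}
Let $X(T)$ be the space of smooth $\R^N$-valued functions on
$[0,T]\times\overline\Do$ which vanish for $r\ge t+R$. Let $X_0(T)$ consist of
those which also vanish on $[0,T]\times\pa\Do$. On the support of $v\in X(T)$ we
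have $\sigma=t+R+1-r$ and $1\le\sigma\le e^\Lambda$.

A positive function $\rho$ of $r$ is called {\it admissible} if
$|\log\rho(r)-\log\rho(r')|\le|r-r'|$. We shall use $\rho=1$, $e^{-r/2}$ and
$\sigma^{1/2}$, the last for fixed $t$. With $\|\cdot\|$ the norm of $L^2(\Do)$,
we define
\[
|v|_m=\sum_{|\alpha|\le m}|\pa^\alpha v|,\qquad
\|v\|_{m,\rho}=\bigl\|\rho\,|v|_m\bigr\|,\qquad
\|f\|_{H^m_\rho}=\sum_{|\beta|\le m}\|\rho\,\pa_x^\beta f\| ,
\]
and we drop the subscript $\rho$ when $\rho=1$. Note that $|v|_m$ contains time
derivatives but no rotations. Repeated indices $a,b,c$ are summed from $0$ to
$2$. Constants $C$ never depend on $\ve$, $t$, $T$ or the admissible weight.

\section{Preliminaries}

Put $D_0=\Do_4$ and $D_0'=\Do_5$. For $y\in{\mathbf Z}^2$ with $|y|\ge3$, let
$D_y$ and $D_y'$ be the discs with center $y$ and radii $1$ and $2$. The sets
$D_y$ cover $\Do$, and the sets $D_y'\subset\Do$ have bounded overlap. On $D_y'$
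an admissible weight is comparable to the constant $\rho(|y|)$. Hence local
inequalities can be summed with such weights.

The first example is the usual elliptic estimate, proved in Appendix A.

\begin{lemma}\label{ell}
If $\rho$ is admissible, $m\ge1$ and $v\in X_0(T)$, then at each time
\[
\|\pa v\|_{m,\rho}\le C\sum_{j=0}^m\|\rho\,\pa\pa_t^jv\|
+C\|\Box v\|_{m-1,\rho}.
\]
\end{lemma}

Next we give the Sobolev type inequalities. They need no boundary condition.

\begin{lemma}\label{sob}
If $\rho$ is admissible and $f\in C_0^\infty(\overline\Do)$, then
\begin{align}
\label{s1}
\int_\Do\rho\,(|f|^2+|\nabla_xf|^2)\,dx&\le C\|\rho f\|\,\|f\|_{H^2},\\
\label{s2}
\sup_\Do\rho^2(|f|^2+|\nabla_xf|^2)&\le C\|f\|_{H^3_\rho}^2,\\
\label{s3}
\sup_\Do r\rho\,(|f|^2+|\nabla_xf|^2)
&\le C\|f\|_{H^4_\rho}\bigl(\|f\|_{H^3}+\|Zf\|\bigr).
\end{align}
\end{lemma}

\begin{proof}
On $D=D_y$ we have the standard interpolation inequalities
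\begin{equation}\label{agmon}
\|g\|_{H^1(D)}^2+\|g\|_{L^\infty(D)}^2\le C\|g\|_{L^2(D)}\|g\|_{H^2(D)} .
\end{equation}
Take $g=f$, multiply by $\rho(|y|)$ and sum over $y$. The Cauchy--Schwarz
inequality then gives \eqref{s1}. The embedding $H^2(D)\subset L^\infty(D)$ gives
\eqref{s2}.

At points with $r\le4$, \eqref{s3} follows from \eqref{s2} for the weights
$\rho$ and $1$. Consider a point with $r=r_0>4$. The angular part of
$\nabla_xf$ is $g=r^{-1}Zf$, and \eqref{agmon} on a disc containing the point
shows that
\[
r_0\rho(r_0)|g|^2\le C\|Zf\|\,\|f\|_{H^3_\rho}.
\]
To estimate $f$ and $f_r$, fix $\chi\in C_0^\infty(-1,1)$ equal to $1$ near $0$,
and now set
\[
g(s,\theta)=\chi(s)f\bigl((r_0+s)\cos\theta,(r_0+s)\sin\theta\bigr).
\]
Let $\hat g(\xi,\theta)$ be its Fourier transform in $s$. We use the
Cauchy--Schwarz inequality in $\xi$, then the bound
$\sup|p|^2\le C\int|p|(|p|+|p'|)\,d\theta$ for functions $p$ on the circle, and
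then Plancherel's theorem:
\begin{align*}
(|g|^2+|\pa_sg|^2)(0,\theta_0)
&\le C\int(1+\xi^2)^2|\hat g(\xi,\theta_0)|^2\,d\xi\\
&\le C\iint(1+\xi^2)^2|\hat g|\,(|\hat g|+|\pa_\theta\hat g|)\,d\theta\,d\xi\\
&\le C\|(1-\pa_s^2)^2g\|_{L^2_{s,\theta}}
\bigl(\|g\|_{L^2_{s,\theta}}+\|\pa_\theta g\|_{L^2_{s,\theta}}\bigr).
\end{align*}
Since $\pa_\theta=Z$ and $dx$ is comparable to $r_0\,ds\,d\theta$ for $|s|<1$,
the last line is at most
$C(r_0\rho(r_0))^{-1}\|f\|_{H^4_\rho}(\|f\|+\|Zf\|)$.
\end{proof}

\section{Basic estimates}

We begin with the space-time estimate for the derivatives tangent to the cones.

\begin{lemma}\label{key}
For $v\in X_0(T)$ we have
\[
\IT|Gv|^2\,dx\,dt\le C\sup_{x\in\Do}|v(0,x)|_1^2
+C\Lambda\IT r\sigma|\Box v|^2\,dx\,dt .
\]
\end{lemma}

\begin{proof}
We may suppose that $v$ is scalar. Put $Mv=r(v_t+v_r)+v/2$. Direct
differentiation gives
\begin{align*}
rv_t\,\Box v&=\pa_t\Bigl(\frac r2|\pa v|^2\Bigr)-\dv(rv_t\nabla_xv)+v_tv_r,\\
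rv_r\,\Box v&=\pa_t(rv_tv_r)
-\dv\Bigl(rv_r\nabla_xv+\frac x2(v_t^2-|\nabla_xv|^2)\Bigr)+v_t^2,\\
\frac v2\,\Box v&=\pa_t\Bigl(\frac{vv_t}2\Bigr)-\dv\Bigl(\frac v2\nabla_xv\Bigr)
+\frac12(|\nabla_xv|^2-v_t^2),\\
0&=\pa_t\Bigl(\frac{vv_r}2+\frac{v^2}{4r}\Bigr)-\dv\Bigl(\frac\omega2vv_t\Bigr).
\end{align*}
By \eqref{good}, the sum of these four lines is
\begin{equation}\label{ident}
Mv\,\Box v=\pa_tP-\dv Q+\tfrac12|Gv|^2,
\end{equation}
where
\begin{align*}
P&=\frac r2(v_t+v_r)^2+\frac v2(v_t+v_r)+\frac{(Zv)^2}{2r}+\frac{v^2}{4r},\\
Q&=Mv\,\nabla_xv+\frac x2(v_t^2-|\nabla_xv|^2)+\frac\omega2vv_t .
\end{align*}
Since
$\omega\cdot Q=\frac r2(v_t+v_r)^2+\frac v2(v_t+v_r)-\frac1{2r}(Zv)^2$, we find
\begin{equation}\label{PQ}
P=\frac1{2r}\Bigl((Mv)^2+(Zv)^2+\frac{v^2}4\Bigr)\ge0,\qquad
P+\omega\cdot Q=\frac{(Mv)^2}r .
\end{equation}
On $\pa\Do$ we have $v=v_t=0$ and $\nabla_xv=(\pa_\nu v)\nu$. Hence
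\eqref{star} gives
\[
\nu\cdot Q=\tfrac12(x\cdot\nu)(\pa_\nu v)^2\le0 .
\]
(If the origin lies on $\pa\Do$, then $v$ and $v_t$ are $O(r)$, so $P$ and $Q$
are still Lipschitz and the divergence theorem applies.)

Let $\mu=\sigma^{-1/\Lambda}$. On the support of $v$ we have
$e^{-1}\le\mu\le1$, $\pa_t\mu=-\mu/(\Lambda\sigma)$ and
$\nabla_x\mu=\mu\omega/(\Lambda\sigma)$. Therefore \eqref{ident} and
\eqref{PQ} yield
\[
\pa_t(\mu P)-\dv(\mu Q)+\frac\mu2|Gv|^2
=\mu\Bigl(Mv\,\Box v-\frac{(Mv)^2}{\Lambda r\sigma}\Bigr)
\le\frac\Lambda4\,r\sigma|\Box v|^2 .
\]
Integrate over $[0,T]\times\Do$. The contributions of $t=T$ and of $\pa\Do$ to
the left-hand side are non-negative. Finally,
$\int_\Do P(0,x)\,dx\le C\sup_x|v(0,x)|_1^2$, because $1/r$ is integrable on
$B_R$.
\end{proof}

The second estimate concerns $\Box_h=\Box-h^{ab}\pa_a\pa_b$. Here
$h^{ab}(t,x)=h^{ba}(t,x)$ are smooth symmetric $N\times N$ matrices with
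$\sum_{a,b}|h^{ab}|\le1/10$. We put
\[
{\mathcal R}[v]=|\Box_hv|\,|\pa v|+\sum_{a,b}|h^{ab}|_1\,|\pa v|^2 .
\]

\begin{lemma}\label{energy}
{\rm (i)} For $v\in X(T)$ we have
\begin{align*}
\sup_{t\le T}\|\pa v\|^2\le{}&C\|\pa v(0)\|^2+C\IT{\mathcal R}[v]\,dx\,dt\\
&+C\int_0^T\!\!\int_{\pa\Do}|v_t|\,|\pa v|\,dS\,dt .
\end{align*}
{\rm (ii)} For $v\in X_0(T)$ we have
\begin{align*}
&\sup_{t\le T}\|\sigma^{1/2}\pa v\|^2+\int_0^T\|e^{-r/2}\pa v\|^2\,dt\\
&\qquad\le C\|\pa v(0)\|^2+C\IT\bigl(|Gv|^2+\sigma{\mathcal R}[v]\bigr)\,dx\,dt .
\end{align*}
\end{lemma}

\begin{proof}
Write $\Box_h=g^{ab}\pa_a\pa_b$ and let
\[
J^a=2v_t\cdot g^{ab}\pa_bv-\delta^a_0\,\pa_bv\cdot g^{bc}\pa_cv .
\]
The symmetry of the coefficients gives $|\pa_aJ^a|\le C{\mathcal R}[v]$.
Moreover, $J^0$ is comparable to $|\pa v|^2$, and
$|J^1|+|J^2|\le C|v_t||\pa v|$. Integration over $[0,t]\times\Do$ proves (i).

For (ii), let $w=\sigma+e^{-r}$. On the support of $v$ we have
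$\sigma\le w\le2\sigma$, $\pa_tw=1$ and $\nabla_xw=-(1+e^{-r})\omega$. The
vector $J$ differs from $(|\pa v|^2,-2v_t\cdot\nabla_xv)$ by at most
$C{\mathcal R}[v]$. Hence, by \eqref{good},
\begin{align*}
\pa_a(wJ^a)&\le|\pa v|^2+2(1+e^{-r})\,v_t\cdot v_r+C\sigma{\mathcal R}[v]\\
&=(1+e^{-r})|Gv|^2-e^{-r}|\pa v|^2+C\sigma{\mathcal R}[v].
\end{align*}
We integrate again. There is no boundary term, since $v_t=0$ on $\pa\Do$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We use the standard local theory, including finite speed of propagation, in the
following form (see \cite{Kato,KSS,ST87}). For small $\ve$, the problem
\eqref{eq}--\eqref{id} has a unique solution in $X_0(T)$ for some $T>0$.
Moreover, there are an integer $m_0$ and a constant $\eta>0$ with the following
property. If the solution lies in $X_0(T)$ for all $T<T^*$, where $T^*<\infty$,
and $\sup_{t<T^*}\|\pa u(t)\|_{m_0}\le\eta$, then it extends uniquely to a
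solution in $X_0(T)$ for some $T>T^*$.

Fix an integer $k\ge5$ with $k+6\ge m_0$. For a solution $u\in X_0(T)$, set
\[
E=E(T)=\sup_{t\le T}\Bigl(\|\pa u\|_{k+6}+\|\pa u\|_{k+4,\sigma^{1/2}}
+\|\pa Zu\|_k\Bigr).
\]
We shall prove that, if $E$ is below a small constant independent of $T$ and
$\ve$, then
\begin{equation}\label{apriori}
E^2\le C_0K,\qquad\text{where}\quad K=\ve^2+\Lambda E^4+\Lambda^2E^6 .
\end{equation}
Since $F$ does not contain $\pa_t^2u$, the equation gives inductively
$|u(0,x)|_m\le C_m\ve$ for every $m$. So all the terms at $t=0$ below are
$O(\ve^2)$. Note also that $\pa_t^ju\in X_0(T)$ for every $j$, and that
$\int_0^T(1+t)^{-1}dt\le\Lambda$.

\subsection{Pointwise estimates}
Let $U=(\pa u,\nabla_x\pa u)$ and $A=|U|_k$. We apply \eqref{s2} and
\eqref{s3} with $\rho=\sigma^{1/2}$ to $f=\pa^\alpha\pa u$, $|\alpha|\le k$. Each
commutator $[Z,\pa_a]$ is $0$, $\pm\pa_1$ or $\pm\pa_2$, so all the norms on the
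right-hand sides are at most $CE$. Thus
\[
\sigma A^2\le CE^2,\qquad r\sigma^{1/2}A^2\le CE^2 .
\]
Since $1+t\le\sigma+r$, it follows that
\begin{equation}\label{decay}
A^2\le\frac{CE^2}{1+t},\qquad r\sigma A^4\le\frac{CE^4}{1+t}\,\sigma^{1/2}.
\end{equation}
In particular, we may assume $A\le1$.

By \eqref{sym}, the linearization of $F$ at $U$ has the form
\[
F'(U)(\pa v,\nabla_x\pa v)=h^{ab}\pa_a\pa_bv+\ell^a\pa_av ,
\]
where the matrices $h^{ab}=h^{ba}$ are symmetric and $h^{00}=0$. By \eqref{cubic},
\begin{equation}\label{coef}
|F'(U)|_k+|h^{ab}|_k+|\ell^a|_k\le CA^2 .
\end{equation}
So Lemma \ref{energy} applies with these $h^{ab}$ when $E$ is small.

For $1\le|\alpha|\le k+6$, the difference $\pa^\alpha(F(U))-F'(U)\pa^\alpha U$
is a sum of terms
\[
F^{(n)}(U)(\pa^{\alpha_1}U,\dots,\pa^{\alpha_n}U),\qquad
n\ge2,\quad\alpha_i\ne0,\quad\alpha_1+\dots+\alpha_n=\alpha .
\]
At most one $|\alpha_i|$ exceeds $k$, because $2(k+1)>k+6$. Also
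$F''(U)=O(A)$. Hence each term is bounded by $CA^2|\pa^\beta U|$ for some
$\beta\le\alpha$ with $\beta\ne\alpha$. Using \eqref{cubic} and \eqref{coef} for
the undifferentiated equation, we conclude that
\begin{align}
\label{flat}
|\pa^\alpha\Box u|&\le CA^2\sum_{\beta\le\alpha}|\pa^\beta U|
&&(|\alpha|\le k+6),\\
\label{pert}
|\Box_h\pa_t^ju|&\le CA^2|\pa u|_m &&(0\le j\le m,\ 1\le m\le k+6).
\end{align}
By \eqref{decay} and \eqref{flat},
$\|\Box u\|_{m-1,\rho}\le CE^2\|\pa u\|_{m,\rho}$. For small $E$ this term can be
absorbed in Lemma \ref{ell}, so that for every admissible $\rho$
\begin{equation}\label{red}
\|\pa u\|_{m,\rho}\le C\sum_{j=0}^m\|\rho\,\pa\pa_t^ju\|\qquad(1\le m\le k+6).
\end{equation}

\subsection{Estimates of the energy}
It follows from \eqref{decay}, \eqref{coef} and \eqref{pert} that
\begin{equation}\label{err}
{\mathcal R}[\pa_t^ju]\le\frac{CE^2}{1+t}\,|\pa u|_m^2
\qquad(0\le j\le m,\ 1\le m\le k+6).
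\end{equation}
Apply Lemma \ref{energy} (i) to $\pa_t^ju$ for $j\le k+6$. The boundary term
vanishes, and \eqref{red} with $\rho=1$ gives
\begin{equation}\label{E1}
\sup_{t\le T}\|\pa u\|_{k+6}^2\le C(\ve^2+\Lambda E^4)\le CK .
\end{equation}

\subsection{Estimates of the weighted energy}
Let $j\le k+4$. We use \eqref{flat}, the second bound in \eqref{decay}, and
\eqref{s1} with $\rho=\sigma^{1/2}$ and $f=\pa_t^i\pa u$:
\begin{align*}
\int_\Do r\sigma|\Box\pa_t^ju|^2\,dx
&\le\frac{CE^4}{1+t}\sum_{i=0}^{k+4}\int_\Do\sigma^{1/2}|\pa_t^iU|^2\,dx\\
&\le\frac{CE^4}{1+t}\,\|\pa u\|_{k+4,\sigma^{1/2}}\,\|\pa u\|_{k+6}
\le\frac{CE^6}{1+t}.
\end{align*}
Lemma \ref{key} therefore yields
\[
\IT|G\pa_t^ju|^2\,dx\,dt\le C(\ve^2+\Lambda^2E^6).
\]
By \eqref{err} with $m=k+4$, the integral of $\sigma{\mathcal R}[\pa_t^ju]$ over
$[0,T]\times\Do$ is at most $C\Lambda E^4$. We insert these two bounds in Lemma
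\ref{energy} (ii), and use \eqref{red} with $\rho=\sigma^{1/2}$ and with
$\rho=e^{-r/2}$. The result is
\begin{equation}\label{E2}
\sup_{t\le T}\|\pa u\|_{k+4,\sigma^{1/2}}^2
+\IT e^{-r}|\pa u|_{k+4}^2\,dx\,dt\le CK .
\end{equation}

\subsection{Estimates of the generalized energy}
The field $Z$ commutes with $\Box$, and $ZU=(\pa Zu,\nabla_x\pa Zu)+BU$ for a
constant matrix $B$. Hence
\[
\Box_hZu=\ell^a\pa_aZu+F'(U)BU .
\]
Let $v=\pa^\alpha Zu$ with $|\alpha|\le k$. Differentiating the last equation
and using \eqref{coef}, we get
\[
|\Box_hv|\le CA^2\bigl(|\pa Zu|_k+|\pa u|_{k+1}\bigr).
\]
By \eqref{decay}, the integral of ${\mathcal R}[v]$ over $[0,T]\times\Do$ is
thus at most $C\Lambda E^4$. On $\pa\Do$ we have $|\pa v|\le C|\pa u|_{k+1}$. The
trace theorem and \eqref{E2} give
\[
\int_0^T\!\!\int_{\pa\Do}|\pa v|^2\,dS\,dt
\le C\int_0^T\!\!\int_{\Do_4}|\pa u|_{k+2}^2\,dx\,dt\le CK .
\]
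Lemma \ref{energy} (i) now shows that $\sup_{t\le T}\|\pa Zu\|_k^2\le CK$.
Together with \eqref{E1} and \eqref{E2}, this proves \eqref{apriori}.

\subsection{The continuity argument}
Enlarge $C_0$ so that $E(0)^2\le C_0\ve^2$. Choose $\kappa>0$ with
$C_0(4C_0\kappa+16C_0^2\kappa^2)\le1/2$, and put
$T_1=\exp(\kappa\ve^{-2})-R-1$.

Let $\ve$ be small, and suppose that $T\le T_1$ and $E(T)^2\le4C_0\ve^2$. Then
$\Lambda E^2\le4C_0\kappa$, and \eqref{apriori} gives
$E^2\le C_0\ve^2+E^2/2$. That is, $E(T)^2\le2C_0\ve^2$. Since $E(T)$ is
continuous in $T$, this bound holds for every $T\le T_1$ for which the solution
exists. If $2C_0\ve^2\le\eta^2$, the local theory continues the solution up to
$T_1$. Hence
\[
T_\ve\ge T_1\ge\exp(\kappa\ve^{-2}/2)
\]
for all small $\ve$, and Theorem \ref{main} is proved. \qed

\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A: Proof of Lemma \ref{ell}}

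Let $f\in C_0^\infty(\overline\Do)$ vanish on $\pa\Do$, and let $l\ge0$.
Interior and boundary regularity for the Laplacian \cite[Chapter 8]{GT} give
\[
\|\nabla_xf\|_{H^{l+1}(D_y)}
\le C\bigl(\|\Delta f\|_{H^l(D_y')}+\|f-c_y\|_{H^1(D_y')}\bigr),
\]
where $c_0=0$ and, for $y\ne0$, $c_y$ is the mean of $f$ over $D_y'$. In both
cases Poincar\'e's inequality bounds the last norm by
$C\|\nabla_xf\|_{L^2(D_y')}$. Multiplying by $\rho(|y|)$, squaring and summing,
we obtain
\begin{equation}\label{A1}
\|\nabla_xf\|_{H^{l+1}_\rho}
\le C\bigl(\|\Delta f\|_{H^l_\rho}+\|\rho\nabla_xf\|\bigr).
\end{equation}
Put $Y_l=\sum_{j=0}^{m-l}\|\pa\pa_t^jv\|_{H^l_\rho}$, and let $j+l+1\le m$. By
definition, $\|\pa_t^{j+1}v\|_{H^{l+1}_\rho}\le CY_l$. Moreover, \eqref{A1} with
$f=\pa_t^jv$ and $\Delta f=\pa_t^{j+2}v-\pa_t^j\Box v$ gives
\[
\|\nabla_x\pa_t^jv\|_{H^{l+1}_\rho}\le C\bigl(Y_l+\|\Box v\|_{m-1,\rho}\bigr).
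\]
Thus $Y_{l+1}\le C(Y_l+\|\Box v\|_{m-1,\rho})$ for $0\le l<m$. Since
$\|\pa v\|_{m,\rho}\le C\sum_{l=0}^mY_l$, the lemma follows by induction on $l$.
\qed

\begin{thebibliography}{99}

\bibitem{Ali} S.~Alinhac,
{\it The null condition for quasilinear wave equations in two space dimensions I},
Invent. Math. {\bf 145} (2001), 597--618.

\bibitem{DR} M.~Dafermos and I.~Rodnianski,
{\it A new physical-space approach to decay for the wave equation with
applications to black hole spacetimes},
in ``XVIth International Congress on Mathematical Physics'', 421--432,
World Scientific, 2010.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger,
``Elliptic partial differential equations of second order'',
2nd ed., Springer, 1983.

\bibitem{HM} K.~Hepditch and J.~Metcalfe,
{\it A local energy estimate for 2-dimensional Dirichlet wave equations},
Involve {\bf 16} (2023), 483--492.

\bibitem{HY} F.~Hou and H.~Yin,
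{\it Almost global solutions of 2-D quadratic quasilinear wave equations in
exterior domains without the second null condition}, arXiv:2611.01471.

\bibitem{KKL} S.~Katayama, H.~Kubo and S.~Lucente,
{\it Almost global existence for exterior Neumann problems of semilinear wave
equations in 2D}, Commun. Pure Appl. Anal. {\bf 12} (2013), 2331--2360.

\bibitem{Kato} T.~Kato,
``Abstract differential equations and nonlinear mixed problems'',
Lezioni Fermiane, Scuola Normale Superiore, Pisa, 1985.

\bibitem{KSS} M.~Keel, H.~Smith and C.~D.~Sogge,
{\it Global existence for a quasilinear wave equation outside of star-shaped
domains}, J. Funct. Anal. {\bf 189} (2002), 155--226.

\bibitem{Kubo} H.~Kubo,
{\it Almost global existence for nonlinear wave equations in an exterior domain
in two space dimensions}, J. Differential Equations {\bf 257} (2014),
2765--2800; arXiv:1204.3725.

\bibitem{LRX} N.-A.~Lai, C.~Ren and W.~Xu,
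{\it Long-time existence of quasilinear wave equations exterior to star-shaped
obstacle in 2D}, arXiv:2507.06897.

\bibitem{MR} J.~Metcalfe and T.~Rhoads,
{\it Long-time existence for systems of quasilinear wave equations},
arXiv:2203.08599.

\bibitem{MS} J.~Metcalfe and C.~D.~Sogge,
{\it Long-time existence of quasilinear wave equations exterior to star-shaped
obstacles via energy methods}, SIAM J. Math. Anal. {\bf 38} (2006), 188--209.

\bibitem{Mor} C.~S.~Morawetz,
{\it The decay of solutions of the exterior initial-boundary value problem for
the wave equation}, Comm. Pure Appl. Math. {\bf 14} (1961), 561--568.

\bibitem{ST86} Y.~Shibata and Y.~Tsutsumi,
{\it On a global existence theorem of small amplitude solutions for nonlinear
wave equations in an exterior domain}, Math. Z. {\bf 191} (1986), 165--199.

\bibitem{ST87} Y.~Shibata and Y.~Tsutsumi,
{\it Local existence of solution for the initial boundary value problem of fully
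nonlinear wave equation}, Nonlinear Anal. {\bf 11} (1987), 335--365.

\end{thebibliography}
\end{document}
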